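\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Entrywise positivity preservers over global, local, and non-real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric matrix over a field is called positive definite if its leading principal minors are nonzero squares. The functions that preserve this property entrywise in all dimensions are known for the real field and for finite fields, and the two answers have nothing in common. For finite fields the answer is also known in each fixed dimension. We solve the fixed-dimensional problem, in every dimension $n\geq3$, over every finitely generated field of characteristic different from $2$, and in particular over all number fields: the preservers are the positive multiples of the field endomorphisms. We also solve the dimension-free problem over every infinite field of characteristic different from $2$ that cannot be ordered. There, up to an affine map, a preserver is a right inverse of a ring homomorphism. Finally, we classify the surjective sign preservers, and we determine the non-archimedean local fields over which all preservers of large dimension come from endomorphisms. Every $\Q_p$ has this property, but the dimension required is unbounded as $p$ varies.
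\end{abstract}

\maketitle

\section{Introduction}

For a function $f$ and a matrix $A=(a_{ij})$, write $f[A]:=(f(a_{ij}))$. In 1925, P\'olya and Szeg\H{o} asked which functions send positive matrices to positive matrices in this way. When the dimension is unrestricted, the answer over the reals is classical.

\begin{theorem}[Schoenberg \cite{Sch}, Rudin \cite{Rud}]\label{Tsch}
A function $f:\R\to\R$ preserves positive semidefiniteness entrywise in all dimensions if and only if it is the sum of a power series with nonnegative coefficients.
\end{theorem}

The problem in a single dimension is much harder. For real matrices with positive entries, it was settled only recently by Bouthat and Guillot \cite{BG}.

By Sylvester's criterion, positive definiteness over $\R$ can be expressed without mentioning the order. The question therefore makes sense over other fields. The following definition was introduced for finite fields by Cooper, Hanna, and Whitlatch \cite{CHW}. \emph{Throughout the paper, $\F$ is a field of characteristic different from $2$.}

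\begin{definition}
Let $\F^+:=\{x^2:x\in\F,\ x\ne0\}$, and call its elements \emph{positive}. A symmetric matrix $A\in M_n(\F)$ is \emph{positive definite} if all its leading principal minors are positive. A function $f:\F\to\F$ is a \emph{positivity preserver} on $M_n(\F)$ if $f[A]$ is positive definite for every positive definite $A\in M_n(\F)$. It is a \emph{sign preserver} if, in addition, $f[A]$ is positive definite for no other symmetric $A\in M_n(\F)$.
\end{definition}

Equivalently, $A$ is positive definite when $A=LL^T$ for an invertible lower triangular matrix $L$ over $\F$. We call $f$ \emph{standard} if $f=c\sigma$, where $c\in\F^+$ and $\sigma$ is a field endomorphism of $\F$. Standard functions preserve positivity in all dimensions. Guillot, Gupta, Vishwakarma, and Yip discovered that finite fields have no other preservers.

\begin{theorem}[{\cite[Corollary 1.4]{GGVY1}}]\label{Tfinite}
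If $\F$ is finite and $n\geq3$, then every positivity preserver on $M_n(\F)$ is standard.
\end{theorem}

The same authors returned to the case $n=2$ over finite fields in \cite{GGVY2}. In \cite{GGVY}, they showed that for $n\geq3$ the sign preservers of real symmetric and of complex Hermitian matrices are the positive multiples of the continuous field automorphisms. They also pointed out that finite fields were the only setting in which the fixed-dimensional positivity preserver problem had a complete solution.

Thus one question has an analytic answer over $\R$ and an algebraic answer over finite fields. It is natural to ask which of the two is typical, and what causes the difference. We know of no earlier answer over $\Q$ or $\Q_p$, even when the dimension is unrestricted.

\subsection{Main results}

Our first result solves the fixed-dimensional problem over every field that is finitely generated over its prime field. This includes all number fields and all global function fields of odd characteristic.

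\begin{utheorem}\label{TA}
Let $\F$ be a finitely generated field and fix $n\geq3$. The following are equivalent for $f:\F\to\F$:
\begin{enumerate}
\item $f$ is a positivity preserver on $M_n(\F)$.
\item $f$ is a positivity preserver in all dimensions.
\item $f$ is standard.
\end{enumerate}
\end{utheorem}

Every endomorphism of a number field is an automorphism. Hence positivity preservers and sign preservers coincide over number fields, as they do over finite fields. The bound $n\geq3$ is optimal, since $x\mapsto|x|$ preserves positivity on $M_2(\Q)$.

The method also shows that the appearance of automorphisms in \cite{GGVY} does not depend on the field.

\begin{utheorem}\label{TB}
Let $\F$ be arbitrary and fix $n\geq3$. The surjective sign preservers on $M_n(\F)$ are exactly the positive multiples of the automorphisms of $\F$.
\end{utheorem}

Next, we turn to the dimension-free problem. Recall that $\F$ is \emph{non-real} if $-1$ is a sum of squares in $\F$, or equivalently, if $\F$ admits no ordering. Fields of positive characteristic, $p$-adic fields, and algebraically closed fields are non-real. The following is the counterpart of Theorem~\ref{Tsch} for these fields.

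\begin{utheorem}\label{TC}
Let $\F$ be an infinite non-real field. The following are equivalent for $f:\F\to\F$:
\begin{enumerate}
\item $f$ is a positivity preserver in all dimensions.
\item There exist $c\in\F^+$, $\epsilon\in\F$, a subring $R\subseteq\F$, a ring homomorphism $\varphi:R\to\F$, and a function $\psi:\F\to R$ with $\varphi\circ\psi=\mathrm{id}$, such that $f=c(\psi+\epsilon)$ and
\begin{equation}\label{Ecompat}
r+\epsilon s\in\F^+\qquad\text{for all }r,s\in R\text{ with }\varphi(r)\in\F^+.
\end{equation}
\end{enumerate}
\end{utheorem}

The homomorphism $\varphi$ may have a kernel, and non-standard preservers do occur. For local fields we determine exactly when.

\begin{utheorem}\label{TD}
Let $\F$ be a non-archimedean local field. The following are equivalent:
\begin{enumerate}
\item Some element of the prime field of $\F$ is not a square in $\F$.
\item There exists $N$ such that every positivity preserver on $M_N(\F)$ is standard.
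\item Every function that preserves positivity over $\F$ in all dimensions is standard.
\end{enumerate}
These conditions hold for every $\Q_p$. However, for each $n$ there are infinitely many primes $p$ such that $M_n(\Q_p)$ has a non-standard positivity preserver.
\end{utheorem}

The last assertion shows that the rigidity in Theorem~\ref{TA} can be lost on passing to a completion. Accordingly, the proof of Theorem~\ref{TA} is Diophantine. We show that a non-standard preserver produces infinitely many rational points on a curve of genus two. Theorems~\ref{TC} and~\ref{TD} have a different source: over a non-real field, every polynomial can be computed by a Schur complement with a positive definite pivot block. Neither mechanism is available over $\R$, and we make no claim about positivity preservers of real or complex Hermitian matrices.

\medskip
\textbf{Outline of the paper.} Section~\ref{Sprelim} collects preliminary facts. Section~\ref{Srigid} proves a rigidity criterion for $3\times3$ matrices, from which Section~\ref{Sfg} derives Theorems~\ref{TA} and~\ref{TB}. Sections~\ref{Snonreal} and~\ref{Slocal} prove Theorems~\ref{TC} and~\ref{TD}.

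\section{Entrywise positivity preservers over a field}\label{Sprelim}

In view of Theorem~\ref{Tfinite}, we assume from now on that $\F$ is infinite. We write $\one$ for a column vector of ones and $J$ for a matrix of ones, with sizes given by the context.

\subsection{Basic facts}
We use the following repeatedly.
\begin{enumerate}
\item[(P1)] If $B$ is positive definite, then $\begin{pmatrix}B&V\\V^T&C\end{pmatrix}$ is positive definite if and only if the Schur complement $C-V^TB^{-1}V$ is. This follows from Schur's determinant formula.
\item[(P2)] A positivity preserver on $M_n(\F)$ is one on $M_k(\F)$ for $k\leq n$: apply it to $A\oplus I$. In particular, it maps $\F^+$ into $\F^+$.
\item[(P3)] If $f$ is a positivity preserver on $M_{n+1}(\F)$, then $x\mapsto f(1+x)-f(1)$ is one on $M_n(\F)$. To see this, apply (P1) to $\begin{pmatrix}1&\one^T\\ \one&J+A\end{pmatrix}$ and to its image.
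\item[(P4)] Every $a\in\F$ is a difference of two positive elements, since $4a=(z+a/z)^2-(z-a/z)^2$ and $\F$ is infinite. Taking $a=1$ gives $\rho\neq0$ with $1+\rho^2\in\F^+$. Hence every positive element is a sum of two positive elements.
\end{enumerate}

\subsection{Preservers take infinitely many values}
In characteristic zero we need a result from Ramsey theory.

\begin{theorem}[Frantzikinakis, Klurman, and Moreira {\cite[Theorem 1.1]{FKM}}]\label{Tfkm}
For every coloring of the positive integers with finitely many colors, there are positive integers $x,y,z$ with $x^2+y^2=z^2$ such that $y$ and $z$ have the same color.
\end{theorem}

\begin{lemma}\label{Linfinite}
If $f$ is a positivity preserver on $M_3(\F)$, then $f(t^2+\F^+)$ is infinite for every $t\in\F$.
\end{lemma}

\begin{proof}
Suppose first that $\F$ has characteristic zero and that $f(t^2+\F^+)$ is finite. Color each positive integer $y$ by $f(t^2+y^2)$, and take $x,y,z$ from Theorem~\ref{Tfkm}. The matrix
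\[
\begin{pmatrix}1&t&t\\ t&t^2+y^2&t^2+y^2\\ t&t^2+y^2&t^2+z^2\end{pmatrix}
\]
has leading principal minors $1$, $y^2$, $x^2y^2$. Its image has two equal rows, a contradiction.

In characteristic $p$, the element $-1$ is a sum of two squares in $\F_p$. By (P4), we can write $-1=u^2+v^2$ with $u,v\in\F$ nonzero. For $x\neq y$ with $x\neq0$, the matrix
\[
\begin{pmatrix}u^2x^2&x&y\\ x&-1&-1\\ y&-1&-1\end{pmatrix}
\]
has leading principal minors $u^2x^2$, $v^2x^2$, $(x-y)^2$. Its image is nonsingular, so $f(x)\neq f(y)$. Thus $f$ is injective.
\end{proof}

\section{A rigidity criterion for $3\times3$ matrices}\label{Srigid}

For a positivity preserver $f$ on $M_3(\F)$ and $a\in\F$, define
\[
S_f(a):=\bigl\{f[v]^Tf[B]^{-1}f[v]\ :\ B\in M_2(\F)\text{ positive definite},\ v\in\F^2,\ v^TB^{-1}v=a\bigr\}.
\]
Applying (P1) to $\begin{pmatrix}B&v\\v^T&x\end{pmatrix}$ and to its image gives
\begin{equation}\label{Ediff}
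f(x)-\gamma\in\F^+\qquad\text{for all }x\in a+\F^+\text{ and }\gamma\in S_f(a).
\end{equation}
If $f$ is standard, then $S_f(a)$ has at most one element. Conversely, finiteness of these sets already forces $f$ to be standard.

\begin{proposition}\label{Prigid}
Let $f$ be a positivity preserver on $M_3(\F)$ such that $S_f(t^2)$ is finite for every $t\in\F$. Then $f$ is standard.
\end{proposition}

\begin{proof}
Dividing by $f(1)\in\F^+$, we may assume $f(1)=1$. For $r,s,t,w\in\F$ with $s\neq0$, consider
\[
B=\begin{pmatrix}1&w\\w&w^2+s^2\end{pmatrix},\qquad v=\begin{pmatrix}t\\tw+rs\end{pmatrix}.
\]
Then $B$ is positive definite and $v^TB^{-1}v=t^2+r^2$. Therefore
\begin{equation}\label{Ekey}
f(t)^2+\frac{\bigl(f(tw+rs)-f(t)f(w)\bigr)^2}{f(w^2+s^2)-f(w)^2}\in S_f(t^2+r^2),
\end{equation}
where the denominator is $\det f[B]\neq0$.

\medskip\noindent\emph{Step 1: $f$ is multiplicative.}
Put $r=0$ in \eqref{Ekey} and let $s$ vary. The numerator is constant, while the denominator takes infinitely many values by Lemma~\ref{Linfinite}. Since $S_f(t^2)$ is finite, the numerator vanishes. Thus $f(tw)=f(t)f(w)$ for all $t,w\in\F$. As $f(\F)$ is infinite, we have $f(0)=0$. Also $f(x)\ne0$ for $x\neq0$.

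\medskip\noindent\emph{Step 2: there exist $\kappa\neq0$ and a finite set $\Omega\subseteq\F$ such that}
\begin{equation}\label{Ealmost}
f(1-x)=\kappa-f(x)\qquad\text{whenever }f(x)\notin\Omega.
\end{equation}
Let $h(y):=f(1+y)-1$, and take $\rho$ from (P4). For $r\in\{\rho,-\rho,1/\rho\}$, the element $1+r^2$ is a square. So \eqref{Ekey} with $t=w=1$ gives a finite set $E$ such that
\[
h(s^2)\neq0\quad\text{and}\quad h(rs)^2/h(s^2)\in E\qquad\text{for all }s\neq0,\ r\in\{\rho,-\rho,1/\rho\}.
\]
Suppose $h(y)\neq0$, so that $y\neq0$. Put $s:=y/\rho$ and $u:=\rho s^2$. Since $y^2=\rho u$ and $s^2=u/\rho$, there are $e_1,\dots,e_4\in E$ with
\[
h(y)^2=e_1h(s^2),\quad h(-y)^2=e_2h(s^2),\quad h(-y^2)^2=e_3h(u^2),\quad h(s^2)^2=e_4h(u^2).
\]
Here $e_1e_4\neq0$. The ratios $\alpha:=h(-y)/h(y)$ and $\beta:=h(-y^2)/h(y)^2$ satisfy $\alpha^2=e_2/e_1$ and $\beta^2=e_3/(e_1^2e_4)$. Hence they lie in a finite set that does not depend on $y$.

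By Step 1, $1+h(-y^2)=(1+h(y))(1+h(-y))$, which simplifies to
\[
(\beta-\alpha)h(y)=1+\alpha.
\]
If $\alpha\neq-1$, this determines $h(y)$ in terms of $\alpha$ and $\beta$. So, whenever $h(y)$ lies outside a fixed finite set, we have $\alpha=-1$, that is, $f(1+y)+f(1-y)=2$. Substituting $y=2x-1$, so that $h(y)=f(2)f(x)-1$, gives \eqref{Ealmost} with $\kappa=2/f(2)$.

\medskip\noindent\emph{Step 3: $\kappa=1$ and $f(-1)=-1$.}
For infinitely many values $X=f(x)$, none of $X$, $f(-1)X$, $X^2$ lies in $\Omega$. For these values,
\[
\kappa-X^2=f(1-x^2)=f(1-x)f(1+x)=(\kappa-X)(\kappa-f(-1)X).
\]
This is therefore an identity of polynomials in $X$, and comparing coefficients proves the claim.

\medskip\noindent\emph{Step 4: $f(1-x)=1-f(x)$ whenever $f(x)\neq1$.}
We may assume $x\neq0$, so that $X:=f(x)\notin\{0,1\}$. Choose $y$ such that $Y:=f(y)$ satisfies
\[
Y\neq0,\qquad XY\neq1,\qquad Y,\ XY,\ \frac{1-Y}{1-XY}\notin\Omega.
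\]
These conditions exclude only finitely many values of $Y$, because the last expression is a non-constant M\"obius function of $Y$. Let $u:=(1-y)/(1-xy)$, so that $1-u=y(1-x)/(1-xy)$. Applying \eqref{Ealmost} to $y$, $xy$, and $u$, we obtain
\[
\frac{Yf(1-x)}{1-XY}=f(1-u)=1-\frac{1-Y}{1-XY}=\frac{Y(1-X)}{1-XY},
\]
as required.

\medskip\noindent\emph{Step 5: $f(x)=1$ only for $x=1$.}
Suppose $f(x)=1$ and $x\neq1$. Then $f(1-x)=1$, since otherwise Step 4 applied to $1-x$ gives $f(x)=1-f(1-x)\neq1$. As $f(x^2)=1$ too, the same argument shows $f(1-x^2)\in\{0,1\}$. On the other hand, $f(-x)=-1$, so $f(1+x)=2$ by Step 4. Then $f(1-x^2)=f(1-x)f(1+x)=2$, a contradiction.

\medskip
Thus $f(1-x)=1-f(x)$ for all $x$. Together with Steps 1 and 3, this gives $f(a-b)=f(a)-f(b)$ for all $a,b\in\F$. Hence $f$ is a field endomorphism.
\end{proof}

\section{Finitely generated fields and sign preservers}\label{Sfg}

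We use the Mordell conjecture in the following two forms.

\begin{theorem}[Faltings \cite{Fal1,Fal2}, Samuel \cite{Sam}]\label{Tmordell}
Let $\mathcal C$ be a smooth, projective, geometrically connected curve of genus at least $2$ over a field $K$. Then $\mathcal C(K)$ is finite in each of the following cases:
\begin{enumerate}
\item $K$ is finitely generated over $\Q$.
\item $K$ is a function field in one variable over an algebraically closed field $k$, and $\mathcal C$ is not isomorphic over $\overline K$ to a curve defined over $k$.
\end{enumerate}
\end{theorem}

The next lemma follows by an argument familiar from the theory of Diophantine tuples.

\begin{lemma}\label{Lbipartite}
If $\F$ is finitely generated, then there are no infinite sets $X,Y\subseteq\F$ with $X-Y\subseteq\F^+$.
\end{lemma}

\begin{proof}
Suppose such sets exist. For distinct $c_1,\dots,c_5\in Y$, let $\mathcal C$ be the curve of genus two given by
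\[
y^2=(x-c_1)\cdots(x-c_5).
\]
It has an $\F$-point above every $x\in X$. In characteristic zero, this contradicts Theorem~\ref{Tmordell}(1).

In characteristic $p$, only finitely many elements of $\F$ are algebraic over $\F_p$. We can therefore choose the $c_i$ so that $\lambda:=(c_3-c_1)/(c_2-c_1)$ is transcendental over $\F_p$. Extend $\lambda$ to a transcendence basis $\lambda,t_2,\dots,t_d$ of $\F$. Let $k$ be the algebraic closure of $\F_p(t_2,\dots,t_d)$ in $\overline\F$. Then $K:=k\F$ is a function field in one variable over $k$. The branch points of the canonical map of $\mathcal C$ are $c_1,\dots,c_5,\infty$, and their cross-ratios are invariants of $\mathcal C$ over $\overline K$. One of these cross-ratios is $\lambda\notin k$, so $\mathcal C$ is not isomorphic to a curve defined over $k$. This contradicts Theorem~\ref{Tmordell}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
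The implications $(3)\implies(2)\implies(1)$ are clear. Assume (1). By (P2), $f$ is a positivity preserver on $M_3(\F)$. For $t\in\F$, the set $f(t^2+\F^+)$ is infinite by Lemma~\ref{Linfinite}. Hence $S_f(t^2)$ is finite by \eqref{Ediff} and Lemma~\ref{Lbipartite}. Proposition~\ref{Prigid} now gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
An automorphism maps $\F^+$ onto itself, so its positive multiples are sign preservers.

Conversely, let $f$ be a surjective sign preserver on $M_n(\F)$. Let $B\in M_{n-1}(\F)$ be positive definite, let $v\in\F^{n-1}$, and put $a:=v^TB^{-1}v$ and $\gamma:=f[v]^Tf[B]^{-1}f[v]$. By (P1), $x\in a+\F^+$ if and only if $f(x)\in\gamma+\F^+$. Since $f$ is onto,
\[
f(a+\F^+)=\gamma+\F^+.
\]
We claim that this determines $\gamma$. Indeed, the elements $\delta$ with $\delta+\F^+=\F^+$ form an additive group that is stable under multiplication by $\F^+$. By (P4) it is an ideal of $\F$. It does not contain $-1$, so it is zero.

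Now let $(B,v)$ be a pair of size $2$, as in the definition of $S_f(a)$. We enlarge it by the extension used in \cite[Section 2.2]{GGVY}: repeat the last row and column of $B$, add $1$ to the new diagonal entry, and repeat the last entry of $v$. Subtracting the old row and column from the new ones turns the enlarged pair into $(B\oplus(1),(v,0))$. The same operation turns its image into $(f[B]\oplus(d),(f[v],0))$ for some $d\in\F^+$. So $a$ and $\gamma$ are unchanged. Repeating this until the size is $n-1$ shows that $S_f(a)$ has at most one element. By Proposition~\ref{Prigid}, $f=c\sigma$ is standard, and $\sigma$ is onto because $f$ is.
\end{proof}

\section{Dimension-free preservers over non-real fields}\label{Snonreal}

In this section $\F$ is non-real. We call $g:\F\to\F$ \emph{normalized} if $g(0)=0$ and $g(1)=1$, and we write $\Z[X]$ for $\Z[X_1,\dots,X_\ell]$.

\subsection{Polynomials as Schur complements}
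Call a symmetric matrix $G$ over $\Z[X]$ \emph{elementary} if its entries lie in $\{0,1,X_1,\dots,X_\ell\}$ and all its leading principal minors equal $\pm1$. The first lemma is a variant of Valiant's theorem on the universality of the determinant \cite{Val}.

\begin{lemma}\label{Lformal}
Let $D=jJ+2D'$, where $j\in\Z$ and $D'$ is a symmetric $k\times k$ matrix over $\Z[X]$. Then $D=-Z^TG^{-1}Z$ for some elementary $G$ and some matrix $Z$ with entries in $\{0,1\}$.
\end{lemma}

\begin{proof}
Let $\mathcal N_k$ be the set of $k\times k$ matrices $Z^TG^{-1}Z$ of this kind. Taking direct sums of the matrices $G$ shows that $\mathcal N_k$ is closed under addition. It is also closed under negation: replace $G$ and $Z$ by $\begin{pmatrix}G&G\\G&0\end{pmatrix}$ and $\begin{pmatrix}0\\Z\end{pmatrix}$, and note that the Schur complement of the first block is $-G$.

Let $U$ be the upper bidiagonal matrix with diagonal entries $1$ and superdiagonal $X_{i_1},\dots,X_{i_d}$, where $d\geq0$. Then
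\[
G=\begin{pmatrix}I&U\\U^T&0\end{pmatrix}\quad\text{is elementary, and}\quad G^{-1}=\begin{pmatrix}0&U^{-T}\\U^{-1}&-U^{-1}U^{-T}\end{pmatrix}.
\]
The values of $v^TG^{-1}v$ at $v=(e_{d+1},e_1)$ and at $v=(0,e_1)$ differ by $2(U^{-1})_{1,d+1}=\pm2X_{i_1}\cdots X_{i_d}$. Hence $\mathcal N_1$ contains $2\Z[X]$. It also contains $1$.

Finally, if $P=v^TG^{-1}v\in\mathcal N_1$ and $e\in\{0,1\}^k$, then the choice $Z=ve^T$ shows that $Pee^T\in\mathcal N_k$. The matrix $-D$ is a sum of such matrices.
\end{proof}

The matrix $G$ has negative pivots, so its specializations need not be positive definite. We now use the non-reality of $\F$ to remove these pivots in a way that survives the application of a preserver.

\begin{lemma}\label{Lrealize}
Let $D$ be as in Lemma~\ref{Lformal}. There exists $N$, depending only on $\F$ and $D$, with the following property. For every $x\in\F^\ell$ there are a positive definite $B\in M_N(\F)$ and a matrix $Z$ with entries in $\{0,1\}$ such that
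\[
-Z^Tg[B]^{-1}Z=D(g[x])
\]
for every normalized positivity preserver $g$ on $M_N(\F)$, including $g=\mathrm{id}$.
\end{lemma}

\begin{proof}
By (P4), we can write $-1=c_1^2+\dots+c_m^2$ with all $c_i\neq0$ and $m\geq2$ a power of $2$. For such $m$, Pfister's lemma \cite[Chapter XI, \S1]{Lam} provides $S\in M_m(\F)$ with first row $(c_1,\dots,c_m)$ and $S^TS=(\sum_ic_i^2)I=-I$. Put $W:=S\diag(c_i^{-1})$. Then $W$ has first row $\one^T$, and $-W^TW=\diag(c_i^{-2})$ is positive definite.

Write $D=-Z_0^TG^{-1}Z_0$ as in Lemma~\ref{Lformal}. Let $\eta_1,\dots,\eta_d\in\{\pm1\}$ be the pivots of $G$, that is, the ratios of its consecutive leading principal minors. Put $W_i:=W$ if $\eta_i=-1$, and $W_i:=(1)$ if $\eta_i=1$. Let $V_i$ be $W_i$ without its first row; it has no rows if $\eta_i=1$. Let $C$ be the block diagonal matrix formed by the first rows $\one^T$ of the $W_i$, and let $V:=V_1\oplus\dots\oplus V_d$. Define
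\[
B:=\begin{pmatrix}I&V\\V^T&C^TG(x)C\end{pmatrix},\qquad Z:=\begin{pmatrix}0\\C^TZ_0\end{pmatrix}.
\]

We first show that $B$ is positive definite. By (P1), it suffices to treat $C^TG(x)C-V^TV$. The $(i,j)$ block of this matrix is $G_{ij}(x)J$ for $i\neq j$, and is $G_{ii}(x)J-V_i^TV_i$ for $i=j$. Its first diagonal block equals $\eta_1W_1^TW_1$, which is positive definite. Since $W_1^Te_1=\one$, we have
\[
\one^T(\eta_1W_1^TW_1)^{-1}\one=1/\eta_1.
\]
Hence the Schur complement of the first block has the same form, with $G(x)$ replaced by the Schur complement of its $(1,1)$ entry. The latter has pivots $\eta_2,\dots,\eta_d$, and the claim follows by induction.

Now let $g$ be a normalized preserver. The matrix $C^TG(x)C$ is obtained from $G(x)$ by repeating rows and columns, and $g[G(x)]=G(g[x])$. So $g[B]$ has the same form as $B$, with $V$ and $x$ replaced by $g[V]$ and $g[x]$. The Schur complement of its identity block is
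\[
B_1:=Q^T\bigl(G(g[x])\oplus(-I)\bigr)Q,\qquad\text{where } Q:=\begin{pmatrix}C\\g[V]\end{pmatrix}.
\]
The matrix $Q$ is square, and it is invertible because $g[B]$ is positive definite. Since $C=(I\ \ 0)\,Q$, we get $CB_1^{-1}C^T=G(g[x])^{-1}$. Therefore
\[
Z^Tg[B]^{-1}Z=Z_0^TCB_1^{-1}C^TZ_0=-D(g[x]).\qedhere
\]
\end{proof}

\begin{corollary}\label{Cpoly}
For each $P\in\Z[X]$ there exists $N$ such that every normalized positivity preserver $g$ on $M_N(\F)$ satisfies
\[
P(x)\in\F^+\implies P(g[x])\in\F^+\qquad\text{for all }x\in\F^\ell.
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{Lrealize} to the $1\times1$ matrix $D=(4P)$. Then apply (P1) to $\begin{pmatrix}B&Z\\Z^T&0\end{pmatrix}$ and to its image.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{TC}]
$(2)\implies(1)$: Let $A$ be positive definite, and put $r:=\det\psi[A]\in R$. Then $\varphi(r)=\det A\in\F^+$. Since $J$ has rank one, $\det(\psi[A]+\epsilon J)=r+\epsilon s$, where $s\in R$ is the sum of the cofactors of $\psi[A]$. By \eqref{Ecompat}, $\det f[A]$ is positive. The same applies to each leading principal submatrix.

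\medskip\noindent
$(1)\implies(2)$: By (P2) and (P3), we can write
\[
f(1+y)=c\bigl(\kappa+g(y)\bigr),
\]
where $c,\kappa\in\F^+$ and $g$ is a normalized positivity preserver in all dimensions. Let $R$ be the subring of $\F$ generated by $g(\F)$. Corollary~\ref{Cpoly}, applied to $P^2$, shows that $P(g[x])=0$ implies $P(x)=0$. Therefore
\[
\varphi:R\to\F,\qquad P(g[x])\mapsto P(x),
\]
is a well-defined ring homomorphism. By the same corollary, $\varphi^{-1}(\F^+)\subseteq\F^+$. Put $\psi(x):=1+g(x-1)$ and $\epsilon:=\kappa-1$. Then $\varphi\circ\psi=\mathrm{id}$ and $f=c(\psi+\epsilon)$.

Extend $\varphi$ to the ring $R':=\{a/b:a,b\in R,\ \varphi(b)\neq0\}$. To prove \eqref{Ecompat}, it suffices to show that $1+\epsilon\mu\in\F^+$ for all $\mu\in R'$.

Let $K$ be a symmetric matrix over $R$ such that $\varphi[K]$ is positive definite. Then $\det K\in\F^+$. Write $K=D'(g[x])$ with $D'$ symmetric over some $\Z[X]$. Apply Lemma~\ref{Lrealize} to $D=3J+4D'$, and put
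\[
H:=\begin{pmatrix}0&0&\one^T\\0&B&J-Z\\ \one&(J-Z)^T&0\end{pmatrix}.
\]
We have $f[J+H]=c(\kappa J+g[H])$. Subtracting the first row and column from all the others preserves the leading principal minors, and turns $\kappa J+g[H]$ into
\[
\begin{pmatrix}\kappa&0&\one^T\\0&g[B]&-Z\\ \one&-Z^T&-2J\end{pmatrix}.
\]
The Schur complement of $(\kappa)\oplus g[B]$ in this matrix is $4K+(\epsilon/\kappa)J$. The same computation for $J+H$ yields $4\varphi[K]$, so $J+H$ is positive definite. Hence so is $4K+(\epsilon/\kappa)J$. Multiplying its determinant by $\kappa/\det(4K)$, we obtain
\begin{equation}\label{Emu}
1+\epsilon\bigl(1+\tfrac14\one^TK^{-1}\one\bigr)\in\F^+.
\end{equation}

Let $\mu\in R'$. By (P4) and non-reality, $\varphi(4\mu-5)$ is a nonempty sum of positive elements. Lifting all summands but the last to $R$, we can write
\[
4\mu-5=\sum_{i=2}^k\frac{a_i}{b_i},\qquad\text{with }a_i,b_i\in R\text{ and }\varphi(a_ib_i)\in\F^+.
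\]
Let $L$ be the identity matrix with its first column replaced by $(1,1-a_2,\dots,1-a_k)^T$, so that $L^{-1}\one=(1,a_2,\dots,a_k)^T$. Take $K:=L\diag(1,a_2b_2,\dots,a_kb_k)L^T$. Then $\varphi[K]$ is positive definite and $\one^TK^{-1}\one=4\mu-4$. Thus \eqref{Emu} reads $1+\epsilon\mu\in\F^+$.
\end{proof}

\begin{remark}
Suppose $\F$ is non-real and algebraic over its prime field, for example $\overline\Q$ or $\overline{\F}_p$. Every nonzero ideal of $R$ then contains a nonzero multiple of $1$, so $\varphi$ is injective. Thus $\psi$ is an endomorphism of $\F$, hence an automorphism, and $R=\F$. Condition \eqref{Ecompat} now forces $\epsilon=0$. So over such fields, all dimension-free preservers are standard.
\end{remark}

\section{Local fields}\label{Slocal}

Let $\F$ be a non-archimedean local field, with absolute value $|\cdot|$, ring of integers $\mathcal O$, and uniformizer $\pi$. Then $\F$ is non-real. By Hensel's lemma, we can fix $j\geq1$ with $1+\pi^j\mathcal O\subseteq\F^+$. In particular, every coset of $\F^+$ in $\F^\times$ is open.

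\begin{proof}[Proof of Theorem~\ref{TD}]
$(1)\implies(2)$: There is an integer $\nu$ that is not a square in $\F$. Adding a high power of the residue characteristic, we may assume $\nu>0$. Choose an even integer $M>0$ that is divisible by the order of $(\mathcal O/\nu\pi^j\mathcal O)^\times$ and satisfies $\pi^M\in\nu\pi^j\mathcal O$. If $|\delta|=1$, then $1+(\nu-1)\delta^M\in\nu\F^+$. If $|\delta|>1$, then $1+\nu\delta^M\in\nu\F^+$. Therefore
\begin{equation}\label{Esmall}
1+(\nu-1)\delta^M\in\F^+\ \text{ and }\ 1+\nu\delta^M\in\F^+\quad\implies\quad|\delta|<1.
\end{equation}
Choose $N>\nu$ so large that Corollary~\ref{Cpoly} holds in dimension $N-1$ for the six polynomials
\[
X_4^M+aQ^M,\qquad a\in\{0,\nu-1,\nu\},\quad Q\in\{X_3-X_1X_2,\ X_3-X_1-X_2\}.
\]

Let $f$ be a positivity preserver on $M_N(\F)$. By (P3), $f(1+y)=f(1)+cg(y)$, where $c\in\F^+$ and $g$ is a normalized positivity preserver on $M_{N-1}(\F)$. Each of the six polynomials is positive at the points where $Q=0$ and $X_4\neq0$. The case $a=0$ shows that $g(z)\neq0$ for $z\neq0$. The other cases and \eqref{Esmall} give
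\begin{equation}\label{Eapprox}
|g(xy)-g(x)g(y)|<|g(z)|\quad\text{and}\quad|g(x+y)-g(x)-g(y)|<|g(z)|
\end{equation}
for all $x,y\in\F$ and $z\in\F^\times$.

Taking $z=xy$ shows that $|g(\cdot)|$ is multiplicative on $\F^\times$. If it were identically $1$, then by \eqref{Eapprox} the reduction of $g$ modulo $\pi$ would be a homomorphism from $\F$ to its finite residue field. This is impossible, so $\inf_{z\neq0}|g(z)|=0$. Now \eqref{Eapprox} shows that $g$ is a field endomorphism.

It follows that $f=c(g+\epsilon)$ for some $\epsilon\in\F$. For $z\neq0$ and $k\leq N$, the positivity of $\det f[z^2I_k]$ gives $g(z)^2+k\epsilon\in\F^+$. If $\epsilon\neq0$, we let $|g(z)|\to0$ with $k=1$ and $k=\nu$, and find that $\epsilon$ and $\nu\epsilon$ are both positive. This contradicts the choice of $\nu$. Hence $f=cg$ is standard.

\medskip\noindent
$(2)\implies(3)$ is immediate.

\medskip\noindent
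$(3)\implies(1)$: Suppose every element of the prime field is a square in $\F$, and let $p$ be the residue characteristic. Put $L:=\Q_p$ in characteristic zero, and $L:=\F_p((\pi^2))$ otherwise. Then $L^\times\subseteq\F^+$, by the density of $\Q$ in the first case and by Hensel's lemma in the second. The transcendence degree of $L$ over the prime field equals the cardinality of $\F$. So there is an injection $f:\F\to L$ whose image is algebraically independent over the prime field.

Each leading principal minor of a positive definite matrix $A$ is a nonzero polynomial, over the prime field, in the distinct entries of $A$. The corresponding minor of $f[A]$ therefore lies in $L^\times\subseteq\F^+$. Thus $f$ preserves positivity in all dimensions. It is not standard, since $f(0)\neq0$.

\medskip
Condition (1) holds for $\Q_p$ because $p$ is not a square there. It remains to prove the last assertion. Fix $n$, put $b:=(n!)^2$, and let $p$ be any of the infinitely many primes congruent to $1$ modulo $8\cdot b!$. By quadratic reciprocity, every nonzero integer in $[-b,b]$ is a nonzero square modulo $p$.

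There are continuum many infinite subsets of $\N$ with pairwise finite intersections. Index such a family as $(I_x)_{x\in\Q_p}$, and define
\[
f(x):=\sum_{i\in I_x}z_i\in\Q_p,\qquad\text{where }z_i:=p^{2(n+1)^i}.
\]
Let $A=(a_{uv})$ be positive definite of size $k\leq n$, and consider the formal series
\[
\Delta(Y):=\det\Bigl(\sum_{i\in I_{a_{uv}}}Y_i\Bigr)_{u,v=1}^k.
\]
It is homogeneous of degree $k$, and its coefficients are integers in $[-(k!)^2,(k!)^2]$. It is also nonzero. To see this, choose for each distinct entry $x$ of $A$ an index $i(x)\in I_x$ that lies in $I_y$ for no other entry $y$. Setting $Y_{i(x)}=x$, and all other variables to $0$, gives $\det A\neq0$.

By the uniqueness of expansions in base $n+1$, distinct monomials of degree $k$ in the $z_i$ have distinct valuations, and these are all even. Hence
\[
\det f[A]=\Delta(z)\in p^{2e}(a+p\Z_p)
\]
for some $e\geq0$ and some nonzero integer $a\in[-b,b]$. By Hensel's lemma, $\det f[A]$ is positive. So $f$ is a positivity preserver on $M_n(\Q_p)$. It is not standard, since $f(0)\neq0$.
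\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} L.~Bouthat and D.~Guillot, \emph{A finite-order characterization of entrywise positivity preservers}, arXiv:2608.15904, 2026.

\bibitem{CHW} J.~Cooper, E.~Hanna, and H.~Whitlatch, \emph{Positive-definite matrices over finite fields}, Rocky Mountain J. Math. \textbf{54} (2024).

\bibitem{Fal1} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{Fal2} G.~Faltings, \emph{Complements to Mordell}, in: G.~Faltings and G.~W\"ustholz (eds.), Rational Points, Vieweg, 1984, Chapter VI.

\bibitem{FKM} N.~Frantzikinakis, O.~Klurman, and J.~Moreira, \emph{Partition regularity of Pythagorean pairs}, Forum Math. Pi \textbf{13} (2025), e5.

\bibitem{GGVY1} D.~Guillot, H.~Gupta, P.~K.~Vishwakarma, and C.~H.~Yip, \emph{Positivity preservers over finite fields}, J. Algebra (2025).

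\bibitem{GGVY} D.~Guillot, H.~Gupta, P.~K.~Vishwakarma, and C.~H.~Yip, \emph{Entrywise transforms preserving matrix positivity and non-positivity}, arXiv preprint, July 2025.

\bibitem{GGVY2} D.~Guillot, H.~Gupta, P.~K.~Vishwakarma, and C.~H.~Yip, \emph{Positivity preservers over finite fields II}, arXiv:2608.18978, 2026.

\bibitem{Lam} T.~Y.~Lam, \emph{Introduction to Quadratic Forms over Fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem{Rud} W.~Rudin, \emph{Positive definite sequences and absolutely monotonic functions}, Duke Math. J. \textbf{26} (1959), 617--622.

\bibitem{Sam} P.~Samuel, \emph{Compl\'ements \`a un article de Hans Grauert sur la conjecture de Mordell}, Publ. Math. IH\'ES \textbf{29} (1966), 55--62.

\bibitem{Sch} I.~J.~Schoenberg, \emph{Positive definite functions on spheres}, Duke Math. J. \textbf{9} (1942), 96--108.

\bibitem{Val} L.~G.~Valiant, \emph{Completeness classes in algebra}, Proc. 11th ACM Symposium on Theory of Computing, 1979, 249--261.

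\end{thebibliography}
\end{document}
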